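\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\cp}{cap}

\begin{document}
\title{A short proof of local connectivity and rigidity for finitely renormalizable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kozlovski and van Strien on finitely renormalizable polynomials without neutral cycles: puzzle pieces shrink, the Julia set carries no invariant linefield, and topological conjugacy implies quasi-conformal conjugacy. All three are deduced from one estimate on the shape of puzzle pieces. The enhanced nest is replaced by a nest defined by a single extremal choice. We need no induced box mappings, no classification of critical points and no spreading principle.
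\end{abstract}

\section{Statement of Main Results}

Consider a polynomial $f$ of degree $d\ge2$, with filled Julia set $K$, Julia set $J$ and Fatou set $F$. A periodic point is \emph{hyperbolic} if it is attracting or repelling. A \emph{disc} is a Jordan domain. Conjugacies preserve orientation and fix $\infty$.

\begin{definition}[Puzzles and ends]
A \emph{puzzle} for $f$ is a union $V$ of finitely many disjoint discs such that $f^{-1}(V)\subset V$, $\bigcap_n f^{-n}(\overline V)=J$, and $Z:=J\setminus V$ is a finite set of repelling periodic points. The components of $f^{-n}(V)$ are the \emph{pieces of depth $n$}. An \emph{end} is a sequence of pieces $P_0\supset P_1\supset\cdots$ with $P_n$ of depth $n$, and its image under $f$ is the end $(f(P_{n+1}))_{n\ge0}$. An end is \emph{critical} if some critical point lies in all its pieces. The puzzle is \emph{non-renormalizable} if no critical end is periodic.
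\end{definition}

Pieces are discs, and if two of them meet then the deeper one lies in the other. Put $Z_n=f^{-n}(Z)$ and $Z_\infty=\bigcup Z_n$. The boundary of a piece of depth $n$ meets $J$ only in $Z_n$. Each $x\in J\setminus Z_\infty$ lies in a unique piece $P_n(x)$ of each depth $n$.

The usual puzzles, cut out by equipotentials and periodic rays, are recalled in Subsection~\ref{ss:rays}. We call $f$ \emph{finitely renormalizable} if the periods of the periodic critical ends of all these puzzles have a common bound. This is the definition of \cite{KvS}, phrased in terms of ends.

The next two theorems are due to Kozlovski and van Strien \cite{KvS}. The quadratic case goes back to Yoccoz, and the unicritical case to \cite{KL2,AKLS}.

\begin{theorem}[Shrinking of pieces and absence of linefields]\label{thm:main}
Let $f$ be finitely renormalizable, with all periodic points hyperbolic. Then
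\begin{enumerate}
\item every point of $J$ lies in closed puzzle pieces of arbitrarily small diameter;
\item $J$ is locally connected whenever it is connected;
\item no subset of $J$ of positive area carries a measurable invariant linefield.
\end{enumerate}
\end{theorem}

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $f$ be as above, and let $\tilde f$ be a polynomial such that either
\begin{description}
\item[a)] $f$ and $\tilde f$ are topologically conjugate, or
\item[b)] there is a conjugacy between their Fatou sets which respects landing: the images of eventually periodic rays (external and internal) land, and two such rays land together if and only if their images do.
\end{description}
Then there is a quasi-conformal (qc) conjugacy between $f$ and $\tilde f$.
\end{theorem}

In \cite{KvS} condition b) appears as combinatorial equivalence together with a compatible conjugacy. We understand compatibility to hold on every Fatou component, which is how it is used in Section~4 of that paper. If both filled Julia sets are connected and have no interior, and the rational laminations agree, then the B\"ottcher coordinates provide such a conjugacy.

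We derive both theorems from the following one. The \emph{shape} $\sigma(P)$ of a disc $P$ is the radius of the largest round disc in $P$, divided by $\diam P$.

\begin{theorem}[Pieces of definite shape]\label{thm:shape}
Let $V$ be a non-renormalizable puzzle for a polynomial $f$ of degree $d$.
\begin{enumerate}
\item The largest diameter of a piece of depth $n$ tends to zero.
\item Let $h\colon\C\to\C$ be a topological conjugacy from $f$ to a polynomial, and put
$$\sigma_h(x)=\limsup_{n\to\infty}\ \min\{\sigma(P_n(x)),\ \sigma(h(P_n(x)))\}.$$
Then $\sigma_h(x)>0$ for all but countably many $x\in J$, and $\sigma_h(x)\ge\sigma_0$ for almost every $x\in J$, where $\sigma_0>0$ depends only on $d$.
\end{enumerate}
\end{theorem}

When $V$ is a large round disc, part 1 gives the conjecture of Branner and Hubbard \cite{BH}, proved in \cite{KvS} and \cite{QY}.

The proof in \cite{KvS} and the later treatments \cite{PQRTY,PT,CDKvS} combine the enhanced nest of \cite{KSS} with the covering lemma of Kahn and Lyubich \cite{KL1}. Drach \cite{Dr} recently found a short proof of that lemma, using the hyperbolic area method of Ye \cite{Ye}. Here we simplify the dynamical part of the argument, in three ways.
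\begin{itemize}
\item Critical points are not ordered or sorted by type of recurrence, and no box mapping is induced. We follow one point $x$ and ask only whether the degree of $f^n|P_n(x)$ tends to infinity.
\item Each step of the nest is a single extremal choice (Lemma~\ref{lem:collar}), in place of the composition $\Gamma^T\mathcal B\mathcal A$ of \cite{KSS}. The estimates on return times then take a few lines (Lemma~\ref{lem:times}).
\item The conjugacy is shown to be qc directly, without building and spreading qc maps between pieces. Because $\sigma_0$ is universal, the absence of linefields follows from the same estimate.
\end{itemize}

Several ideas are borrowed. Producing an empty collar from a last pullback comes from \cite[Section 8]{KSS}. Lemma~\ref{lem:cover} is a form of the covering lemma, and the method of its proof is that of \cite{Dr}. Section~\ref{sec:bounds} follows the scheme of \cite{KL2} and of \cite{KvS}, where its use with the enhanced nest is credited to Shen. The square root in Section~\ref{sec:geometry} is from \cite{KvS}. Lemma~\ref{lem:qc} is a variant of the criteria in \cite{HK} and the appendix of \cite{KSS}. For Cantor Julia sets, shapes of pieces were used for linefields and rigidity in \cite{YZ,Zh}. None of these results is assumed. Apart from classical function theory and dynamics, we quote only facts about rays and fixed points, all in Section~\ref{sec:lc}. We do not treat the theorems of \cite{KvS} on general box mappings and on approximation by hyperbolic polynomials.

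Sections~\ref{sec:lc}--\ref{sec:rigid} reduce Theorems~\ref{thm:main} and~\ref{thm:rigid} to Theorem~\ref{thm:shape}, which is proved in Sections~\ref{sec:degree}--\ref{sec:geometry}. Section~\ref{sec:pullback} contains no dynamics and is independent of the rest.

\section{Local connectivity (Theorem~\ref{thm:shape} implies parts 1 and 2 of Theorem~\ref{thm:main})}\label{sec:lc}

In Sections~\ref{sec:lc}--\ref{sec:rigid}, $f$ is as in Theorem~\ref{thm:main}. By Sullivan's theorem, every orbit in $F$ tends to $\infty$ or to an attracting cycle.

\subsection{Puzzles made of rays and equipotentials}\label{ss:rays}

The construction is standard. Let $G$ be the Green function of $K$, and let $\mathcal K$ be the finite set of periodic components of $K$ whose cycle contains a critical point. Fix a small generic $t>0$, so that the components $W_C$ of $\{G<t\}$ containing the sets $C\in\mathcal K$ are distinct and $\overline W_C\setminus C$ contains no critical value. Every bounded periodic Fatou component $B$ lies in some $C\in\mathcal K$. Choose discs $\Omega_B\Subset B$, containing the periodic point and the critical values in $B$, with $f(\overline\Omega_B)\subset\Omega_{f(B)}$.

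The annuli $\overline W_C\setminus C$ and $B\setminus\Omega_B$ have topological coordinates $(u,\theta)\in(0,1]\times\R/\mathbb Z$ in which $f$ maps the part $u\le1/2$ onto the next annulus of the cycle by $(u,\theta)\mapsto(2u,k\theta)$. To get them, choose $\theta$ on the curves $u=1$, lift it to $u=1/2$, interpolate, and keep lifting. The curves $\theta=\mathrm{const}$ are the \emph{external} and \emph{internal rays}. If $J$ is connected we take the usual external rays.

We use the classical landing theorems \cite[\S18]{Mi}, which apply to $C$ by straightening \cite{DH}. Each periodic ray lands at a repelling periodic point. Each repelling periodic point of $C$ receives a finite non-zero number of external rays, all periodic with the same period. Also, distinct periodic rays in $B$ land at distinct points, since otherwise a Jordan curve in $K$ would surround points of $J$.

Take a finite invariant family of periodic rays, with set of landing points $Z$, such that each $B$ contains at least two of the rays, and each point of $Z$ receives at least two of them, including an external one. For instance, take two cycles of internal rays in each cycle of components $B$, and all external rays landing with them.

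If $J$ is disconnected, the annulus $1/2\le u\le1$ in $\overline W_C$ may contain other components of $\{G\le t/d\}$. These are finitely many disjoint closed discs, and we change the interpolation by an isotopy so that the chosen rays avoid them. The rays move a bounded hyperbolic distance, so their landing points do not change. Now the chosen rays lie in $F$, and the part $u\ge1/2$ of each is mapped into $\{G\ge t\}$ or into some $\overline\Omega_B$.

Let $V$ be $\{G<t\}$ minus the chosen rays, the set $Z$ and the discs $\overline\Omega_B$. Its complement is forward invariant, and $\overline V$ is a neighbourhood of $J$ which every orbit in $F$ leaves. Each component of the graph $\partial V$ stays connected when any one point is removed, so the components of $V$ are discs. Thus $V$ is a puzzle. A component of $V$ bounded only by internal rays and arcs of the curves $\partial\Omega_B$ would lie in one Fatou component, between two rays landing together. Hence the boundary of every piece meets the basin of $\infty$.

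\subsection{How to make the puzzle non-renormalizable}

We use the following fixed point theorem \cite[Chapter 7]{BFMOT}. \emph{Let $g$ be a polynomial with connected Julia set, and let $E\subset J(g)$ be a non-separating continuum with $g(E)\subset E$. If every fixed point in $E$ is repelling and receives only fixed external rays, then $E$ is a point.}

\begin{lemma}\label{lem:puzzle}
The rays can be chosen so that $V$ is non-renormalizable.
\end{lemma}

\begin{proof}
Let $s$ bound the periods of periodic critical ends. At each point of period at most $s$ which receives two or more external rays, include all of these rays in the family. Suppose that a critical end $(P_n)$ has period $p$, so $p\le s$. Then $E=\bigcap\overline P_n\subset J$ is a non-separating continuum with $f^p(E)\subset E$, and it lies in some $C\in\mathcal K$. It is not a point, because a critical point in $J$ is not periodic.

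Applying the quoted theorem to the straightening of $f^p$ near $C$, we find a fixed point $a\in E$ of $f^p$ whose external rays are not fixed. These rays belong to our family. They cut $W_C$ into sectors, and near $a$ the map $f^p$ sends each sector to a different one. This is absurd, since $P_0$ lies in one sector, $P_p\subset P_0$, $a\in\overline P_p$ and $f^p(P_p)=P_0$.
\end{proof}

Fix such a puzzle. Part 1 of Theorem~\ref{thm:main} follows from part 1 of Theorem~\ref{thm:shape}. If $J$ is connected and $P$ is a small piece, then every component of $J\cap\overline P$ meets the finite set $J\cap\partial P$. So $J$ is a finite union of arbitrarily small continua, and is therefore locally connected.

\medskip\noindent\textbf{Remark.} For disconnected $J$, the pieces in \cite{KvS} are bounded by gradient lines of $G$, possibly broken. This makes no difference. By \cite{LP}, such lines reach the periodic points of $C$ through the same accesses as our rays, so the two kinds of ray cut $C$ and its preimages in the same way. Any other component of $K$ lies in a single end for either choice.

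\section{Making a conjugacy qc on the Fatou set}

This step is also standard; compare \cite{MS} and \cite[Section 3]{KvS}.

\begin{lemma}\label{lem:fatou}
If $h$ is a topological conjugacy from $f$ to a polynomial $\tilde f$, then there is a topological conjugacy $h_1$ which equals $h$ on $J$ and is qc on $F$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the union of the critical orbits. Near one point of each attracting cycle, including $\infty$, we first find an isotopy $h_\tau$, $0\le\tau\le1$, of conjugacies between the return maps, such that $h_0=h$, $h_1$ is qc, and $h_\tau=h$ on $\Pi$.

If the multiplier is not zero, $h$ induces a homeomorphism between the quotient tori, in which $\Pi$ gives finitely many marked points. Isotope it to a diffeomorphism relative to these points, and lift.

Otherwise both return maps are $z\mapsto z^k$ in B\"ottcher coordinates. Two points have the same image under some iterate exactly when their ratio is a $k^n$-th root of unity for some $n$. Hence $h$ maps circles about $0$ to circles and commutes with these rotations, and so with all rotations. Thus $h(e^{-u+i\theta})=e^{-\psi(u)+i\theta}$, where $\operatorname{Re}\psi$ is increasing and $\psi(ku)-k\psi(u)$ is constant. Choose a discrete set of values of $u$ which is invariant under $u\mapsto ku$ and includes those coming from $\Pi$. Let $\psi_1$ be the piecewise affine interpolation of $\psi$ at these values. It has finitely many slopes, so it defines a qc conjugacy. The isotopy is given by $(1-\tau)\psi+\tau\psi_1$.

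For any $z\in F$, take $n$ such that the path $\tau\mapsto h_\tau(f^n(z))$ is defined. This path is constant or avoids the critical values of $\tilde f^n$. Let $\tau\mapsto h_\tau(z)$ be its lift by $\tilde f^n$ starting at $h(z)$. We obtain an isotopy of conjugacies between the Fatou sets, and $h_1$ is qc. It remains to show that the diameter of the path of $z$ tends to zero as $z\to J$.

There is a compact set $E\subset F$ without periodic points which every orbit in $F$ starting near $J$ meets, at a time that tends to infinity as the starting point tends to $J$. The paths of the points of $E$ can be cut into boundedly many arcs, each lying in one of finitely many round discs $\Delta$, where $\overline{2\Delta}$ lies in $F(\tilde f)$ and contains no periodic point. Each critical orbit visits $2\Delta$ finitely often, so all pullbacks of $2\Delta$ have bounded degree. By Lemma~\ref{lem:shape}, the components of $\tilde f^{-n}(\Delta)$ have shape bounded below. They approach the nowhere dense set $J(\tilde f)$ uniformly as $n\to\infty$, so their diameters tend to zero.
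\end{proof}

\section{Rigidity and linefields (Theorem~\ref{thm:shape} implies Theorem~\ref{thm:rigid} and part 3 of Theorem~\ref{thm:main})}\label{sec:rigid}

\subsection{Absence of linefields}

Suppose that a subset of $J$ of positive area carries an invariant linefield. It defines an invariant Beltrami coefficient $\mu$ with $|\mu|=1$ on that set. For $0<\tau<1$, the qc map $h$ with coefficient $\tau\mu$ conjugates $f$ to a polynomial. Choose $x\in J$ with $\sigma_h(x)\ge\sigma_0$ at which $h$ is differentiable, with singular values $\lambda_1\ge\lambda_2>0$ of ratio $(1+\tau)/(1-\tau)$. For small pieces $P\ni x$, the set $h(P)$ has diameter at least $(2\sigma(P)\lambda_1-o(1))\diam P$, and it lies in a strip of width $(\lambda_2+o(1))\diam P$. Hence $\lambda_1/\lambda_2\le1/(4\sigma_0^2)$, which is false for $\tau$ near $1$. This proves part 3 of Theorem~\ref{thm:main}.

\subsection{Topologically conjugate polynomials}

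Case a) of Theorem~\ref{thm:rigid} follows from Lemma~\ref{lem:fatou} and the next lemma.

\begin{lemma}\label{lem:qc}
If a topological conjugacy $h$ from $f$ to a polynomial is qc on $F$, then it is qc.
\end{lemma}

\begin{proof}
Write $z=\xi+i\eta$, let $\Lambda_\eta$ be the horizontal line at height $\eta$, and let $|\cdot|$ denote area. For $E\subset\C$, let $\nu(E)$ be the upper integral over $\eta$ of the Hausdorff length of $h(E\cap\Lambda_\eta)$. This is an outer measure which vanishes on countable sets.

Let $E\subset\{\sigma_h>\epsilon\}$, let $O\supset E$ be bounded and open, and fix $m$. Around each point of $E$ take the first piece $P\subset O$ of depth at least $m$ such that $P$ and $h(P)$ have shape greater than $\epsilon$. These pieces are disjoint, so by the Cauchy--Schwarz inequality
$$\int\sum_{P\cap\Lambda_\eta\ne\emptyset}\diam h(P)\,d\eta\le\sum_P\diam P\,\diam h(P)\le\epsilon^{-2}|O|^{1/2}|h(O)|^{1/2}.$$
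As $m\to\infty$, Fatou's lemma gives the same bound for $\nu(E)$. In particular $\nu(E)=0$ if $|E|=0$. By Theorem~\ref{thm:shape}, $\nu$ therefore vanishes on $J\setminus\{\sigma_h\ge\sigma_0\}$. The rest of $J\cap O$ is covered by the bound with $\epsilon=\sigma_0/2$. Finally, $\nu(O\cap F)=\int_{O\cap F}|\partial_\xi h|$ obeys a bound of the same form, because $h$ is qc on $F$. Thus
$$\nu(O)\le C|O|^{1/2}|h(O)|^{1/2}\quad\text{for all bounded open sets }O.$$

As $h$ is injective, the length of $h(O\cap\Lambda_\eta)$ is the variation of $h$ on $O\cap\Lambda_\eta$. So the distribution $\partial_\xi h$ is a measure with $|\partial_\xi h|(O)\le\nu(O)$. The displayed bound shows that this measure is absolutely continuous. Applied to small round discs, it gives $|\partial_\xi h|^2\le C^2j$ almost everywhere, where $j\in L^1_{\rm loc}$ is the Lebesgue derivative of the measure $O\mapsto|h(O)|$. The same holds for $\partial_\eta h$. Hence $h\in W^{1,2}_{\rm loc}$. Such a homeomorphism is differentiable almost everywhere, with Jacobian $j$, so $h$ is qc.
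\end{proof}

\subsection{Combinatorially equivalent polynomials}

We show that b) implies a). Extend the conjugacy $h$ of b) to $Z_\infty$ by matching landing points. It then embeds the boundary of each piece $P$. Orient $\partial P$ positively, and let $\tilde P$ be the domain on the left of $h(\partial P)$.

We claim that $h(P\cap F)=\tilde P\cap F(\tilde f)$. Each component of $F\setminus\partial P$ is mapped to one side of $h(\partial P)$. If it is part of a Fatou component meeting $\partial P$, the side is the correct one because $h$ preserves orientation. This applies to the basin of $\infty$, so $\tilde P$ is bounded. Any other Fatou component contains an eventually periodic ray which lands together with an external ray at a point off $\partial P$. The images of these two rays land together off $h(\partial P)$, so again the side is correct.

Let $\tilde V$ be the union of the discs $\tilde P$ of depth $0$. By the claim, the discs $\tilde P$ of depth $n$ are disjoint, and their union agrees with $\tilde f^{-n}(\tilde V)$ inside $F(\tilde f)$. As $F(\tilde f)$ is dense in the plane and in the boundaries of both sets, the two sets coincide. Likewise $\bigcap\tilde f^{-n}(\overline{\tilde V})=J(\tilde f)$ and $J(\tilde f)\setminus\tilde V=h(Z)$. The points of $h(Z)$ are repelling by the snail lemma \cite[\S16]{Mi}, since $\tilde f$ has no parabolic basins. So $\tilde V$ is a puzzle. It is non-renormalizable, because $f|P$ and $\tilde f|\tilde P$ have the same degree.

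By Theorem~\ref{thm:shape}, the pieces of both puzzles shrink. The closed pieces of depth $n$ containing a point $x\in J$ cover a neighbourhood of $x$, and the corresponding closed pieces for $\tilde f$ have a common point. Hence $h|F$ extends continuously to $J$. The same applies to its inverse, so the extension is a topological conjugacy.

\section{Degrees of puzzle pieces}\label{sec:degree}

From now on $V$ is a non-renormalizable puzzle, and we prove Theorem~\ref{thm:shape}. For a piece $P$ of depth $n$, let $\deg P$ be the degree of $f^n|P$. Put $D=2^{d-1}$.

A \emph{pullback} of a piece $I$ is a component $Q$ of some $f^{-k}(I)$, and we write $Q\to I$ for $f^k|Q$. It is an \emph{entry domain} of $I$ if $k$ is the first positive time at which its points enter $I$. In that case $Q,\dots,f^{k-1}(Q)$ are disjoint, since an inclusion between two of them would give an earlier entry. So $Q\to I$ has degree at most $D$.

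\begin{lemma}\label{lem:boundary}
If $(P_n)$ is an end and $\bigcap\overline P_n$ meets $Z_\infty$, then $\diam P_n\to0$ and $\deg P_n$ is bounded. Consequently, if $E\subset J\setminus Z_n$ is compact, then every sufficiently deep piece meeting $E$ is compactly contained in a piece of depth $n$.
\end{lemma}

\begin{proof}
At $a\in Z$ each $f^n$ is a local homeomorphism. So the number of pieces of depth $n$ touching $a$ is at most the number of discs in $V$. Hence finitely many ends touch $Z$, and every end touching $Z_\infty$ is eventually periodic. We may assume that $(P_n)$ has period $s$.

No end in its cycle is critical, so $f^s\colon P_{n+s}\to P_n$ is conformal for large $n$, and the degrees are bounded. The inverse extends to a continuous map $\phi\colon\overline P_n\to\overline P_n$. Its iterates are equicontinuous at every $z\in\overline P_n$. If some $\phi^k(z)$ lies in $P_n$, this follows from Montel's theorem. Otherwise the $\phi$-orbit of $z$ accumulates only on the finite set $J\cap\partial P_n$. It then accumulates at a $\phi$-periodic point, which lies in $Z$ and so attracts under $\phi$. Any uniform limit of the iterates takes values in $J$, so it is constant. Thus the end shrinks.

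If the last assertion failed, K\"onig's lemma would give an end whose closed pieces all meet both $E$ and $\C\setminus f^{-n}(V)$. Their intersection would meet both $E$ and $Z_n$, contrary to the first assertion.
\end{proof}

Now fix $x\in J\setminus Z_\infty$. There are two cases.

\begin{lemma}[Bounded degree]\label{lem:bounded}
If $\liminf\deg P_n(x)<\infty$, there are pieces $B\Subset B^+$ and infinitely many times $k$ with $f^k(x)\in B$, such that the corresponding pullbacks of $B^+$ around $x$ are mapped to $B^+$ with bounded degree.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:boundary}, there are $n$ and $\epsilon>0$ such that no piece of depth $n$ containing a critical point comes within $\epsilon$ of $Z$. Decrease $\epsilon$ so that an orbit staying within $\epsilon$ of $Z_n$ must follow an orbit in $Z_n$, and cannot do so forever unless it lands in $Z$.

Given $i$, let $k\ge i$ be the first time with $\dist(f^k(x),Z_n)\ge\epsilon$. At the times in $[i+n,k)$ the orbit is within $\epsilon$ of $Z$. So $f^k$ has degree at most $d^n\deg P_i(x)$ on $P_{n+k}(x)$. By Lemma~\ref{lem:boundary}, $P_m(f^k(x))\Subset P_n(f^k(x))$ for some $m$ independent of $i$. Let $i\to\infty$ with $\deg P_i(x)$ bounded, and pass to a subsequence along which these two pieces are constant.
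\end{proof}

Let $X$ be the set of points of $J\setminus Z_\infty$ all of whose pieces meet the limit set $\omega(x)$. Clearly $f(X)\subset X$.

\begin{lemma}[Unbounded degree]\label{lem:X}
Suppose that $\deg P_n(x)\to\infty$. Then $X$ contains a critical point. After $x$ is replaced by an iterate, the following hold for some $n_0$.
\begin{description}
\item[(a)] For each $e$, only finitely many pieces of degree at most $e$ meet $X$.
\item[(b)] If a piece $I$ meets $X$, then finitely many entry domains of $I$ cover $X\cup\{x\}$.
\item[(c)] If pieces $Q\subset P$ meet $X$ and their depths differ by at least $n_0$, then $Q\Subset P$.
\item[(d)] If $P$ has depth at least $n_0$ and $Q$ is a pullback of $P$ meeting $X\cup\{x\}$, then all critical values of $Q\to P$ lie in $X$.
\end{description}
\end{lemma}

\begin{proof}
If the orbit of $x$ enters a piece $Q$, then $x$ lies in a deeper piece of degree at most $D\deg Q$. So the orbit meets only finitely many pieces of degree at most $e$, which gives (a). It also gives $\omega(x)\cap Z_\infty=\emptyset$. Otherwise the orbit would meet all pieces of some end touching $Z_\infty$, and these have bounded degree. In particular $\omega(x)\subset X$.

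In (b), the orbit of $x$ enters $I$ infinitely often, so it is covered by entry domains. They have degree at most $D\deg I$, so finitely many suffice. Their boundaries miss $\omega(x)$, so they cover $\omega(x)$, and hence $X$.

For $P$ of depth $0$, (c) is Lemma~\ref{lem:boundary} with $E=\omega(x)$. The general case follows by pulling back.

Increase $n_0$ so that the union $O$ of the pieces of depth $n_0$ meeting $X$ contains no critical point outside $X$. Replace $x$ by an iterate whose whole orbit lies in $O$. In (d), all the pieces $Q,f(Q),\dots,P$ then lie in $O$, and the assertion follows. Finally, if $X$ contained no critical point, we would have $\deg P_n(x)\le d^{n_0}$ for all $n$.
\end{proof}

\section{A nest with empty collars}\label{sec:nest}

Assume that we are in the situation of Lemma~\ref{lem:X}, and fix a critical point $c\in X$. We shall often use this consequence of the Riemann--Hurwitz formula:
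\begin{equation}\label{eq:conn}
\parbox{0.8\textwidth}{\emph{under a proper holomorphic map between discs, a disc containing all the critical values has connected preimage.}}
\end{equation}

Let $I\ni c$ be a piece of depth at least $n_0$, and let $R$ be the first return map to $I$. A \emph{cylinder of level $m$} is a component of the domain of $R^m$. It is mapped onto $I$ with degree at most $D^m$. The cylinders are exactly the pullbacks of $I$ lying in $I$, and those of level $1$ are the \emph{return domains}. By (b), the cylinders of each level cover $X\cap I$. Every critical value of $R$ is the point where some critical orbit first enters $I$, so $R$ has at most $d-1$ critical values. Put $N=D^{4d}$.

\begin{lemma}[Empty collars]\label{lem:collar}
There are cylinders $I_*^+\supset I_*\supset I_*^-\ni c$ of consecutive levels such that $X\cap I_*^+\subset I_*^-$, and the maps $I_*^+\to I$ and $I_*\to I$ have degree at most $N$.
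\end{lemma}

\begin{proof}
Let $S=R^2$, and call a cylinder of level $2j$ a \emph{$j$-block}. Let $\Sigma$ be the set of critical values of $S$ in $X$, so $\#\Sigma\le2d-2$. The number of $j$-blocks meeting $\Sigma$ is non-decreasing in $j$ and at most $2d-2$. So there is $j\le2d-2$ such that points of $\Sigma$ in a common $j$-block lie in a common $(j+1)$-block.

Call an $m$-block \emph{free} if it meets $X$, $m\ge j+1$, and $S^{m-j-1}$ is univalent on it. The $(j+1)$-block containing $c$ is free. A free block is mapped onto $I$ with degree at most $D^{2j+2}$, so by (a) there are only finitely many. \emph{Let $T$ be a free $m$-block with $m$ maximal.}

The map $\psi=S^{m-j}$ sends $T$ onto a $j$-block. It is a univalent map followed by $S$, so by (d) its critical values lie in $\Sigma$. Let $T''\subset T$ be any $(m+1)$-block meeting $X$. It is not free, so it contains a critical point of $\psi$. The $(j+1)$-block $\psi(T'')$ thus contains one critical value of $\psi$, and by the choice of $j$ it contains them all. By \eqref{eq:conn}, $T''$ contains all critical points of $\psi$. So there is only one such $T''$, that is, $X\cap T\subset T''$.

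Let $T'$ be the cylinder between $T$ and $T''$, and let $I_*^+$ be the entry domain of $T$ containing $c$. By (d), the critical values of $I_*^+\to T$ lie in $T''$. So the preimages $I_*$ of $T'$ and $I_*^-$ of $T''$ under this map are connected, and they contain $X\cap I_*^+$. The two degrees in question are at most $D^{2j+4}\le N$.
\end{proof}

Put $I_0=P_{n_0}(c)$, and let $I_{n+1}^+\supset I_{n+1}\supset I_{n+1}^-$ be given by the lemma for $I=I_n$. Write $f^{p_n}$ for the map $I_{n+1}\to I_n$. Let $R_n$ be the first return map to $I_n$, and let $r_n$ be the least return time of a point of $I_n$. Let $q$ be the integer $2\log_2N$.

\begin{lemma}[Return times]\label{lem:times}
Every branch of $R_{n+1}$ has the form $R_n^i$ with $i\ge2$. Moreover, $r_{n+1}\ge2r_n$ and $p_0+\dots+p_{n-1}\le qr_n$.
\end{lemma}

\begin{proof}
Suppose that $R_n(I_{n+1})$ meets $I_{n+1}$. Comparing levels, we see that $R_n$ restricts to a proper map $g\colon I_{n+1}\to I_{n+1}^+$. The set $X\cap I_{n+1}^+$ lies in the domain of $g$, is mapped into itself, and contains the critical values of $g$. By \eqref{eq:conn} and induction, each $g^{-k}(I_{n+1}^+)$ is a single piece containing this set. So the end of $c$ is periodic, a contradiction. This proves the first assertion, and hence $r_{n+1}\ge2r_n$.

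Let $r=r_{n+1}$. If $r\le p_n$, the piece $f^r(I_{n+1})$ meets $I_{n+1}$, and so contains it. Then $c\in f^{ir}(I_{n+1})$ for every $i\ge0$, so $f^{p_n}|I_{n+1}$ has degree at least $2^{p_n/r}$. In all cases, therefore, $p_n\le r_{n+1}\log_2N$. Now use $r_1+\dots+r_n\le2r_n$.
\end{proof}

\section{Two pullback lemmas}\label{sec:pullback}

For discs $A\Subset U$ let $\cp(U,A)=1/\operatorname{mod}(U\setminus\overline A)$. This is the infimum of $\int|\nabla u|^2$ over Lipschitz functions $u$ with compact support in $U$ which equal $1$ on $A$. A bound on $\cp(U,A)$ gives a bound on the hyperbolic diameter of $A$ in $U$. If $g\colon U\to U'$ is a proper holomorphic map of degree at most $k$ and $g(A)\subset B\Subset U'$, then composing test functions with $g$ gives
\begin{equation}\label{eq:pull}
\cp(U,A)\le k\cp(U',B).
\end{equation}
In both lemmas below, $g\colon U\to U'$ is such a map between discs.

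\begin{lemma}[Pulling back round discs]\label{lem:shape}
Let $\cp(U',B)\le w$, let $A$ be a component of $g^{-1}(B)$, and let $g$ have local degree at least $e$ at $a\in A$. Suppose that $B$ contains the round disc $\Delta$ of radius $t\diam B$ about $g(a)$. Then the round disc of radius $\kappa t^{1/e}\diam A$ about $a$ lies in $A$ and is mapped into $\Delta$. Here $\kappa>0$ depends only on $k$ and $w$.
\end{lemma}

\begin{proof}
All constants depend only on $k$ and $w$. By \eqref{eq:pull}, both $A$ and $B$ have bounded hyperbolic diameter. By Koebe's theorem we may assume that $U=U'=\D$ and $a=g(a)=0$. Then $s=\sup_A|z|$ is bounded away from $1$. Write the Blaschke product $g$ as $p(z)/\prod(1-\bar a_iz)$, where $\deg p\le k$. On $|z|\le s$ the functions $|g|$ and $|p|$ are comparable.

The connected set $\overline A$ contains points of modulus $is/k$ for $i=0,\dots,k$, and $|g|\le\diam B$ at these points. Lagrange interpolation of $p$ gives $|g|\le C\diam B$ on $|z|\le s$, with $C\ge1$. By Schwarz's lemma, $|g(z)|\le C|z/s|^e\diam B$ there. So the disc $|z|<s(t/C)^{1/e}$ is mapped into $\Delta$, and therefore lies in $A$.
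\end{proof}

\begin{lemma}[Covering estimate, after \cite{KL1,Dr}]\label{lem:cover}
Let $A\Subset A'\subset U$ and $B\Subset U'$ be discs, and suppose that $g$ maps $A'$ into $B$ and is at most $e$-to-one on $A'$. Then, with an absolute constant $C$,
$$\cp(U,A)\le C+C\sqrt{\cp(A',A)\,\bigl(e\cp(U',B)+k\bigr)}.$$
\end{lemma}

\begin{proof}
We may take $U=U'=\D$. Lengths, distances and areas are hyperbolic, with density $\rho=2/(1-|z|^2)$. Hardy's inequality $\int u^2/y^2\le4\int|\nabla u|^2$ in the upper half-plane gives $\area B\le4\cp(U',B)$.

Let $\lambda=|g'|(1-|z|^2)/(1-|g|^2)\le1$ be the hyperbolic derivative of $g$. Away from the critical points, $\Delta\log\lambda=(\lambda^2-1)\rho^2$. The function $\lambda$ is smooth and positive near $\partial\D$ and invariant under $z\mapsto1/\bar z$, so its normal derivative on $\partial\D$ vanishes. Green's formula gives $\int_\D(1-\lambda^2)\rho^2=2\pi(\deg g-1)$. Hence
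$$\area A'\le\int_{A'}\lambda^2\rho^2+2\pi k\le4e\cp(U',B)+2\pi k.$$

The Jordan curves in $A'$ surrounding $\overline A$ have extremal length $\cp(A',A)$. So one of them, $\gamma$, has length $l$ with $l^2\le2\cp(A',A)\area A'$. Take $u=1$ inside $\gamma$ and $u=\max\{0,1-\dist(\cdot,\gamma)\}$ outside. Its energy is at most the area of the $1$-neighbourhood of $\gamma$, which is covered by at most $l+1$ balls of radius $2$. So $\cp(U,A)$ is at most a constant times $l+1$.
\end{proof}

\section{Complex bounds for the nest}\label{sec:bounds}

We return to the nest of Section~\ref{sec:nest}. Let $w_n$ be the maximum of $\cp(I_n,L)$ over the return domains $L$ of $I_n$ which meet $X$. Since $r_n\to\infty$, (b) and (c) show that $w_n$ is finite for large $n$.

Suppose that $Q\supset Q'$ are pullbacks of $I_n$, and that $Q'$ is deeper and meets $X$. The map $Q\to I_n$ takes $Q'$ into a return domain meeting $X$, so by \eqref{eq:pull}
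\begin{equation}\label{eq:basic}
\cp(Q,Q')\le\deg(Q\to I_n)\,w_n.
\end{equation}

\begin{proposition}[Complex bounds]\label{prop:bounds}
$\limsup w_n$ is bounded by a constant depending only on $d$.
\end{proposition}

\begin{proof}
Let $\ell$ be the least integer with $2^\ell>q$, and let $M$ be an integer to be chosen below. For large $n$, put $w=\max\{w_{n-M},\dots,w_n\}$. We estimate $w_{n+\ell}$.

\textbf{Step 1.} Let $L$ be a return domain of $I_{n+\ell}$ meeting $X$. Both $L$ and $I_{n+\ell}$ are cylinders for $R_n$, and by Lemma~\ref{lem:times} their levels differ by at least $2^\ell$. So the map $I_{n+\ell}\to I_n$ takes $L$ onto a cylinder $A$ of level greater than $q$. Let $A'\supset A$ be the cylinder of level $q$. By \eqref{eq:pull} and \eqref{eq:basic},
$$\cp(I_{n+\ell},L)\le N^\ell\cp(I_n,A),\qquad\cp(A',A)\le D^qw.$$

\textbf{Step 2.} Let $g=f^t$ be the map $I_n\to I_{n-M}$, which has degree at most $N^M$. By Lemma~\ref{lem:times} we have $t\le qr_n$, so $R_n^q|A'$ is $g$ followed by an iterate of $f$. Hence $g|A'$ has degree at most $D^q$, and $B=g(A')$ is a pullback of $I_n$.

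\textbf{Step 3.} Pick $y\in B\cap X$. For $n-M\le k\le n$, let $B_k=I_k$ if $y\in I_k$, and otherwise let $B_k$ be the entry domain of $I_k$ containing $y$. The orbit of $y$ reaches $I_k$ no later than $I_{k+1}$. So
$$I_{n-M}=B_{n-M}\supset\dots\supset B_n\supset B,$$
and $B_{k+1}$ is a pullback of $I_k$ deeper than $B_k$. By \eqref{eq:basic}, $\cp(B_k,B_{k+1})\le Dw$. Gr\"otzsch's inequality gives $\cp(I_{n-M},B)\le Dw/M$.

\textbf{Step 4.} Apply Lemma~\ref{lem:cover} to $g$ and take the maximum over $L$. We get
\begin{align*}
w_{n+\ell}&\le CN^\ell\Bigl(1+\sqrt{D^qw\,(D^{q+1}w/M+N^M)}\Bigr)\\
&\le C_1\bigl(1+w/\sqrt M+\sqrt{N^Mw}\bigr),
\end{align*}
where $C_1$ depends only on $d$. With $M=\lceil16C_1^2\rceil$ and $C_2=C_1+C_1^2N^M$ this gives
$$w_{n+\ell}\le\tfrac12\max\{w_{n-M},\dots,w_n\}+C_2$$
for all large $n$. So the sequence is eventually bounded, and $\limsup w_n\le2C_2$.
\end{proof}

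\section{Bounded geometry (Proof of Theorem~\ref{thm:shape})}\label{sec:geometry}

Deep pieces lie in small neighbourhoods of the nowhere dense set $J$, so they contain only small round discs. Hence \emph{an end shrinks if infinitely many of its pieces have shape bounded below.}

Let $h$ conjugate $f$ to a polynomial $\tilde f$. Being repelling is a topological property, so $h(V)$ is a non-renormalizable puzzle for $\tilde f$. The choices in Sections~\ref{sec:degree} and~\ref{sec:nest} are also carried over by $h$. Thus each estimate below holds for $\tilde f$ as well, \emph{for the $h$-images of the same pieces}. Let $x\in J\setminus Z_\infty$.

\medskip
\textbf{Case 1:} $\liminf\deg P_n(x)<\infty$. Take $B\Subset B^+$ from Lemma~\ref{lem:bounded}, and a round disc $\Delta\subset B\cap F$. By Lemma~\ref{lem:shape}, each of the resulting pullbacks $P\ni x$ of $B$ contains a round disc which lies in $F$ and has radius comparable to $\diam P$. So the end of $x$ shrinks and $\sigma_h(x)>0$. Moreover, $x$ is not a Lebesgue density point of $J$, so the points in Case 1 form a set of zero area.

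\medskip
\textbf{Case 2:} $\deg P_n(x)\to\infty$. Let $x'$ be the iterate of $x$ given by Lemma~\ref{lem:X}, and consider the nest $I_n$. Below, $n$ is large and the constants $\kappa_i>0$ depend only on $d$. By \eqref{eq:basic}, both $\cp(I_n^+,I_n)$ and $\cp(I_n,I_n^-)$ are at most $Nw_{n-1}$. By Proposition~\ref{prop:bounds} they are bounded in terms of $d$.

Let $Q$ be a pullback of $I_n$ containing $c$ or $x'$, and let $Q^+\supset Q$ be the corresponding pullback of $I_n^+$. By (d), the critical values of $Q^+\to I_n^+$ lie in $X\cap I_n^+\subset I_n$. By \eqref{eq:conn}, this map has the same degree as $Q\to I_n$. So Lemma~\ref{lem:shape} applies to it, with a constant depending only on $d$, whenever that degree is at most $N$.

Put $t_n=\dist(c,\partial I_n)/\diam I_n$. The point $v=f^{p_n}(c)$ lies in $X\cap I_n\subset I_n^-$, so its hyperbolic distance from $c$ in $I_n$ is bounded. By Koebe's theorem, $\dist(v,\partial I_n)\ge\kappa_1t_n\diam I_n$. Since $c$ is critical, Lemma~\ref{lem:shape} with $Q=I_{n+1}$, $a=c$ and $e=2$ gives
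$$t_{n+1}\ge\kappa_2\sqrt{t_n}.$$
Hence $\liminf t_n\ge\kappa_2^2$. Now let $Q$ be the entry domain of $I_n$ containing $x'$. Lemma~\ref{lem:shape}, applied at a preimage of $c$ with $e=1$, gives $\sigma(Q)\ge\kappa_3t_n$.

So the end of $x'$ shrinks, and $\sigma_h(x')\ge\sigma_0:=\kappa_2^2\kappa_3$. Then the end of $x$ shrinks too. If $x$ is not one of the countably many points whose orbit contains a critical point, the iterate taking $x$ to $x'$ is conformal near $x$, and likewise for $\tilde f$. In that case $\sigma_h(x)=\sigma_h(x')\ge\sigma_0$.

\medskip
The two cases prove part 2 of Theorem~\ref{thm:shape}. Every end either touches $Z_\infty$ or is the end of a point of $J\setminus Z_\infty$. So by Lemma~\ref{lem:boundary} and the two cases, every end shrinks. Part 1 follows by K\"onig's lemma. \qed

\end{document}
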